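\documentclass{article}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,natbib,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\Ts}{T_\star}
\newcommand{\Tm}{T_{\max}}
\newcommand{\uP}{\underline P}
\newcommand{\bc}{\bar c}
\newcommand{\tq}{\tilde q}
\newcommand{\pol}{\mathsf{poly}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Br}{\mathsf B}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Minimax Regret of Adversarial Stochastic Shortest Path\\ with Unknown Transitions}
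\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goal-oriented reinforcement learning is commonly modeled as a stochastic shortest path (SSP) problem, in which an episode lasts until the learner reaches a goal. The minimax regret of SSP is known for fixed costs. For adversarial costs and unknown transitions, the upper and lower bounds have remained polynomially apart. We determine the minimax regret of this problem up to logarithmic factors, once the number of episodes $K$ exceeds a polynomial in the other parameters. With $S$ states, $A$ actions, diameter $D$, and a bound $\Ts\ge D$ on the expected hitting time of the best policy, it is $\sqrt{D\Ts K}+D\sqrt{SAK}$ under full information and $\sqrt{SD\Ts K}+D\sqrt{SAK}$ under bandit feedback. The upper bounds hold with high probability against adaptive adversaries, and the bandit bound improves on earlier results even when the transitions are known. The algorithm couples mirror descent with an entropy-regularized critic built on geometrically averaged costs. Playing the critic's own policy in a vanishing fraction of the episodes cancels the leading error of the learned transition model.
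\end{abstract}

\tableofcontents

\section{Introduction}

Many tasks in reinforcement learning (RL) end when a goal is reached, however long this takes. The stochastic shortest path (SSP) model \citep{bt91} describes such tasks, and it contains finite-horizon and discounted Markov decision processes (MDPs) as special cases. For fixed costs, the price of learning an SSP is understood: the lower bound of \citet{rcmk20} is matched by \citet{cemr21} and \citet{tar21}.

In applications such as routing, however, costs change between episodes in ways that are hard to model. The learner must then compete with the best policy in hindsight while it is still learning the dynamics. The optimal regret for this problem has been open.

\subsection{Shortest paths with adversarial costs}

Consider $K$ episodes of an SSP with $S$ states and $A$ actions. Three time scales matter. The diameter $D$ bounds the expected time that the fastest policy needs to reach the goal. The best policy in hindsight may be much slower; we write $\Ts$ for its expected hitting time from the initial state and $\Tm$ for that from the worst state. \citet{rm21} introduced the problem, and the best bounds we know of are as follows.
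\begin{itemize}
\item With full information, the minimax regret for known transitions is of order $\sqrt{D\Ts K}$ \citep{clw21}. For unknown transitions, \citet{cl21} obtained $\Ot(\sqrt{S^2AD\Ts K})$, against a lower bound of order $\sqrt{D\Ts K}+D\sqrt{SAK}$.
\item With bandit feedback, \citet{clw21} obtained $\Ot(\sqrt{SAD\Ts K})$ for known transitions, and a matching lower bound on instances with $\mathcal O(S)$ state-action pairs. For unknown transitions, \citet{cl21} obtained $\Ot(\sqrt{S^3A^2D\Ts K})$.
\end{itemize}
\citet{cl21} narrowed these gaps for i.i.d.\ costs and left the adversarial case open. The analogous gap for finite-horizon MDPs was closed very recently \citep{lt26,zhang26}, but this does not settle SSP. Truncating episodes at horizon $\Ot(\Tm)$ and applying those results gives $\Ot(\Tm^{3/2}\sqrt{SAK})$, which exceeds the lower bounds even when $D=\Ts=\Tm$.

\subsection{Our contributions}

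We close both gaps for all $K$ above a polynomial threshold.
\begin{itemize}
\item With full information, our algorithm has regret
\[
\Ot\big(\sqrt{D\Ts K}+D\sqrt{SAK}\big).
\]
The prices of adversarial costs and of unknown transitions therefore add.
\item With bandit feedback, it has regret
\[
\Ot\big(\sqrt{SD\Ts K}+D\sqrt{SAK}\big).
\]
This is below the known-transition bound of \citet{clw21} by a factor of $\sqrt{\min\{A,\Ts/D\}}$. In particular, the minimax rate contains no product of $A$ and $\Ts$.
\end{itemize}
Both bounds hold with high probability against adaptive adversaries. They are optimal in $S$, $A$, $D$, $\Ts$ and $K$ up to logarithmic factors. Tables~\ref{tab:full} and~\ref{tab:bandit} compare them with earlier work.

Our starting point is an idea that \citet{ccdx22} used to compute equilibria of zero-sum Markov games. An entropy-regularized multiplicative update forgets the past geometrically, and a critic that forgets at the same rate remains consistent with it. We use such a policy and critic in a new role. The critic's value function is of size $\mathcal O(D)$, and it corrects the learned transition model at a statistical cost of $D\sqrt{SAK}$. The remaining model error is at most a small multiple of the amount by which the learner's cost exceeds the critic's value. The regularized policy attains that value on average, so playing it occasionally pays for the error.

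\begin{table}[t]
\centering
\begin{tabular}{llcc}
\toprule
Reference & Regret & Transitions & Costs\\
\midrule
\citet{clw21} & $\sqrt{D\Ts K}$ & known & adversarial\\
\citet{cl21} & $\sqrt{D\Ts K}+DS\sqrt{AK}$ & unknown & i.i.d.\\
\citet{cl21} & $\sqrt{S^2AD\Ts K}$ & unknown & adversarial\\
Finite-horizon methods$^*$ & $\Tm^{3/2}\sqrt{SAK}$ & unknown & adversarial\\
\textbf{This work} (optimal) & $\sqrt{D\Ts K}+D\sqrt{SAK}$ & unknown & adversarial\\
\bottomrule
\end{tabular}
\caption{Leading terms of the regret with full information, without logarithmic factors. The row marked $*$ is our translation of \citet{lt26} and \citet{zhang26} by truncation.}
\label{tab:full}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{llcc}
\toprule
Reference & Regret & Transitions & Costs\\
\midrule
\citet{clw21} & $\sqrt{SAD\Ts K}$ & known & adversarial\\
\citet{cl21} & $\sqrt{SAD\Ts K}+DS\sqrt{AK}$ & unknown & i.i.d.\\
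\citet{cl21} & $\sqrt{S^3A^2D\Ts K}$ & unknown & adversarial\\
\citet{clr22} & $\sqrt{S^2A\Tm^5K}$ & unknown & adversarial\\
Finite-horizon methods$^*$ & $\Tm^{3/2}\sqrt{SAK}$ & unknown & adversarial\\
\textbf{This work} (optimal) & $\sqrt{SD\Ts K}+D\sqrt{SAK}$ & unknown & adversarial\\
\bottomrule
\end{tabular}
\caption{Leading terms of the regret with bandit feedback, with the conventions of Table~\ref{tab:full}.}
\label{tab:bandit}
\end{table}

\subsection{Related works}

\paragraph{Adversarial finite-horizon MDPs.} Mirror descent over occupancy measures goes back to \citet{zn13}, and \citet{jin20} combined it with bandit feedback and unknown transitions. The extra factor $\sqrt S$ in such bounds was removed under full information by \citet{tcs25}, and under bandit feedback by \citet{kul26} and \citet{levy26}. \citet{lt26} and \citet{zhang26} also obtain the optimal dependence on the horizon. When specialized to layered MDPs, our bounds have the same leading term as theirs.

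\paragraph{Tools for SSP.} We penalize late costs, following the skewed occupancy measures of \citet{clw21}. Our randomized clock is a variant of the stacked discounted approximation of \citet{clr22}, with phase lengths that double as in the counter of \citet{morris78}. As in \citet{cl21}, a separate routine finishes long episodes; ours is a version of R-max \citep{bt02}. \citet{cr24} used substochastic models for optimism.

\paragraph{Regularization and estimation.} We use the standard theory of entropy-regularized MDPs \citep{geist19}. Our estimator is doubly robust \citep{jl16} and uses implicit exploration \citep{neu15}. Its fluctuations are offset by a bias tied to a barrier regularizer, as in \citet{lee20} and \citet{zl22}, and its variance is controlled by a total variance argument, as in \citet{aom17}. Regularizers that act differently within and across groups of actions appear in \citet{ek21}.

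\subsection{Notations}
Products, quotients and inequalities of vectors are entrywise, and $[n]=\{1,\dots,n\}$. For a vector $q$ on state-action pairs, $q(G)$ is its sum over a set $G$, and $q(y)=\sum_aq(y,a)$ for a state $y$. For a kernel $P$ we write $Pv(x)=\sum_yP(y|x)v(y)$. A function of the state is also regarded as a function of the state-action pair. The Bregman divergence of $\Psi$ is $\Br_\Psi(u,p)=\Psi(u)-\Psi(p)-\ip{\nabla\Psi(p)}{u-p}$.

\section{Algorithm and theory: the full-information setting}

\subsection{Problem formulation}

\paragraph{Adversarial SSP.} An instance has a set $\cS$ of $S$ states, an initial state $s_0$, a goal outside $\cS$, a set $\cA$ of $A\ge2$ actions, and an unknown transition kernel. Before episode $k$, an adversary chooses $c_k:\cS\times\cA\to[0,1]$. It may use the kernel, the algorithm and the entire past. The learner starts at $s_0$ and acts until it reaches the goal, paying $c_k(s,a)$ at every step. Feedback on the costs arrives at the end of the episode. With \emph{full information} the learner sees $c_k$; with \emph{bandit feedback} it sees $c_k$ only at the pairs it visited.

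\paragraph{Hitting times and values.} A stationary, possibly randomized policy $\pi$ is \emph{proper} if it reaches the goal almost surely from every state. Let $T^\pi(s)$ and $J_k^\pi(s)$ be its expected hitting time and its expected cost under $c_k$, starting from $s$. There is a proper \emph{fast policy} that minimizes $T^\pi(s)$ for all $s$ at once \citep{bt91}. Its largest hitting time is the diameter.

\paragraph{Goal.} Let $\pi^\star$ minimize $\sum_{k=1}^KJ_k^\pi(s_0)$ over proper policies. The regret is
\[
R_K=\big(\text{total cost paid in $K$ episodes}\big)-\sum_{k=1}^KJ_k^{\pi^\star}(s_0).
\]
The learner is given $K$, a confidence level $\delta\in(0,1)$, and integers $D\le\Ts\le\Tm$, where $D$ is at least the diameter. Our guarantees apply whenever
\begin{equation}\label{eq:times}
T^{\pi^\star}(s_0)\le\Ts\qquad\text{and}\qquad\max_sT^{\pi^\star}(s)\le\Tm .
\end{equation}

\subsection{Algorithm design}

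\paragraph{Review: entropy regularization with a matched critic.} For costs $c_k$ on a single state, the entropy-regularized multiplicative update with step size $\eta'$ is $\mu_{k+1}\propto\mu_k^{1-\eta'\tau}\exp(-\eta'c_k)$. From a uniform start, it is equivalent to
\[
\mu_k\propto\exp(-\bc_k/\tau),\qquad\bc_{k+1}=(1-\alpha)\bc_k+\alpha c_k,\qquad\alpha=\eta'\tau .
\]
\citet{ccdx22} run an optimistic version at every state of a Markov game and average their critic at this same rate $\alpha$, which makes the errors of the policy telescope. We keep the coupling by deriving both a policy and a critic from one geometric average $\bc_k$. We do not need the optimistic step. Throughout, set
\[
\iota=\lceil20\log(SA\Tm K/\delta)\rceil,\qquad\tau=K^{-1/12},\qquad\alpha=\tau^4,\qquad\kappa=(K\tau)^{-1/2},\qquad\nu=\kappa\tau .
\]

\paragraph{A randomized clock.} The learner keeps a clock with phases $j\in[\iota]$. It starts each episode in phase $1$. After each step it leaves phase $j$ with probability $1/H_j$, where $H_j=\min\{2^{j-1},16\Tm\}$. Put
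\[
\cY=[\iota]\times\cS,\qquad\cX=\cY\times\cA,\qquad y_0=(1,s_0),\qquad H=\sum_{j\le\iota}H_j,\qquad t(j,s,a)=\sum_{i\le j}H_i .
\]
A \emph{run} of a stationary policy on $\cY$ starts at $y_0$ and terminates when the goal is reached or the clock leaves the last phase. From now on, $P(y|x)$ is the kernel of this process on $\cY$. Its missing mass represents termination, where all value functions are zero. Let $q^\pi(x)$ be the expected number of visits of $\pi$ to $x$. A run from any state has expected length at most $H$.

In execution, a run is \emph{cut} if it is still in phase $j$ after $\iota H_j$ steps in that phase. If a run ends away from the goal, an \emph{escape routine} finishes the episode. The routine calls $(s,a)$ known once it has itself tried this pair $n_0=(32DS)^2\iota$ times, and it estimates the transition from those samples. It makes repeated attempts of at most $4D$ steps. An attempt succeeds, and stops, when it reaches the goal or tries a pair that is not known. Each attempt follows the policy with the largest estimated probability of success.

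To charge for escapes, we extend the costs to $\cX$ by $c_k(j,s,a)=c_k(s,a)$ for $j<\iota$ and $c_k(\iota,s,a)=2$.

\paragraph{A lower model.} Let $n_k(x)$ be the number of visits to $x$ in runs before episode $k$, rounded down to a power of two. Let $\widehat P_k(\cdot|x)$ be the empirical law of the first $n_k(x)$ transitions. For an unvisited pair set $n_k(x)=1$ and $\widehat P_k(\cdot|x)=0$. Define
\[
\uP_k(y|x)=\Big(\max\Big\{0,\sqrt{\widehat P_k(y|x)}-\sqrt{\iota/n_k(x)}\Big\}\Big)^2,\qquad
\varepsilon_k=\min\big\{1,4\iota\sqrt{S/n_k}\big\}.
\]
Each row of $\uP_k$ sums to less than one. Let $p_k^\pi$ be the occupancy measure of $\pi$ under $\uP_k$. These vectors form the polytope
\[
\Omega_k=\Big\{p\ge0:\ p(y)=\mathbf 1\{y=y_0\}+\sum_xp(x)\uP_k(y|x)\ \text{ for all }y\in\cY\Big\}.
\]

\paragraph{The critic and the tracker.} The averaged cost follows
\begin{equation}\label{eq:avg}
\bc_{k+1}=\bc_k+\alpha r_k,
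\end{equation}
where $r_k=c_k-\bc_k$ under full information. The \emph{critic} $v_k$ and its policy $\mu_k$, which we call the \emph{tracker}, solve the regularized Bellman equations
\begin{equation}\label{eq:critic}
Q_k=\bc_k+\uP_kv_k,\qquad v_k(y)=-\tau\log\frac1A\sum_ae^{-Q_k(y,a)/\tau},\qquad\mu_k(a|y)\propto e^{-Q_k(y,a)/\tau}.
\end{equation}

\paragraph{The actor.} The \emph{actor} holds a point $p_k\in\Omega_k$ and the policy $\pi_k(a|y)\propto p_k(y,a)$, which is uniform where $p_k(y)=0$. The learner draws $\xi_k\sim\mathrm{Bernoulli}(\kappa)$. It runs $\mu_k$ if $\xi_k=1$ and $\pi_k$ otherwise. Write $x_h=(y_h,a_h)$ for the steps of the run, and set
\[
\rho_k=\min\{1,\iota H\varepsilon_k^2/\kappa\},\qquad\gamma_k=\nu+2H\ip{p_k}{\rho_k},\qquad d_k=p_k+\gamma_k,\qquad\sigma_k=\frac{\gamma_k}{d_k}+\rho_k .
\]
The actor estimates $c_k+(P-\uP_k)v_k$ by $m_k+Z_k$. Here $m_k=c_k$ under full information, and
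\begin{equation}\label{eq:Z}
Z_k(x)=\frac{1-\xi_k}{(1-\kappa)\,d_k(x)}\sum_{h:\,x_h=x}\Big[c_k(x)-m_k(x)+v_k(y_{h+1})-\uP_kv_k(x)\Big].
\end{equation}

Its regularizer depends on a family $\cG$ of subsets of $\cX$ with weights $\beta_G$. With $\psi(u)=(u+\nu)\log(1+u/\nu)-u$, it is
\begin{equation}\label{eq:Psi}
\Psi(p)=\frac1\eta\sum_{x\in\cX}\psi(p(x))+\sum_{G\in\cG}\beta_G\psi_G(p),\qquad
\psi_G(p)=\frac{\sum_{x\in G}\psi(p(x))}{p(G)+\tau}-2\iota^2\log\big(p(G)+\tau\big).
\end{equation}
Under full information, $\cG$ consists of all singletons, each with weight $\beta_1$, and
\begin{equation}\label{eq:rates}
\eta=\sqrt{\frac{\Ts}{DK}},\qquad\beta_1=D\sqrt{\frac K{SA}},\qquad\beta_2=\sqrt{D\Ts K},\qquad\lambda(x)=\eta+\frac D{\beta_1}+\frac{\iota\,t(x)}{\beta_2}.
\end{equation}
The actor starts after $K_0=\lceil K^{1/4}\rceil$ warm-up episodes. Let $\phi_k(G)=\max_{K_0<i\le k}1/(p_i(G)+\tau)$, with $\phi_{K_0}(G)=0$. The loss passed to mirror descent is
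\begin{equation}\label{eq:loss}
g_k=m_k+Z_k+\iota\lambda\bc_k-40DH\sigma_k-b_k,\qquad b_k(x)=\sum_{G\ni x}\frac{\beta_G}{64}\big(\phi_k(G)-\phi_{k-1}(G)\big).
\end{equation}
The penalty $\iota\lambda\bc_k$ offsets the actor's variance. The bonuses $40DH\sigma_k$ and $b_k$ offset the bias and the fluctuations of the estimate along $\pi^\star$. Algorithm~\ref{alg:main} collects these steps.

\begin{algorithm}[t]
\caption{Mirror descent with an entropy-regularized critic for adversarial SSP}\label{alg:main}
\textbf{Input:} $D,\Ts,\Tm,K,\delta$. Every run is followed by the escape routine if needed.\\
\textbf{Warm-up:} for $k\le K_0$, run a policy $\pi_k$ that maximizes $\ip{p_k^\pi}{\varepsilon_k}$.\\
\textbf{Initialization:} $\bc_{K_0+1}=0$ and $p_{K_0+1}=\arg\min_{p\in\Omega_{K_0+1}}\Psi(p)$.\\
\For{$k=K_0+1,\dots,K$}{
Compute the critic $v_k$ and the tracker $\mu_k$ from \eqref{eq:critic}.\\
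Run $\mu_k$ with probability $\kappa$ and $\pi_k$ otherwise, and receive the feedback.\\
Update $\bc_{k+1}$ by \eqref{eq:avg} and form $g_k$ by \eqref{eq:loss}.\\
Set $p'_k=\arg\min_{p\in\Omega_k}\{\ip p{g_k}+\Br_\Psi(p,p_k)\}$.\\
Update the lower model and set $p_{k+1}=\arg\min_{p\in\Omega_{k+1}}\Br_\Psi(p,p'_k)$.
}
\end{algorithm}

\paragraph{Why the tracker is played.} Define the model correction and the Bellman residual by
\begin{equation}\label{eq:eDelta}
e_k=(P-\uP_k)v_k,\qquad\Delta_k=c_k+Pv_k-v_k .
\end{equation}
Every policy satisfies $\ip{q^\pi}{c_k}=\ip{p_k^\pi}{c_k+e_k}+\ip{q^\pi-p_k^\pi}{\Delta_k}$. The actor controls the first term. In the second, $q^\pi-p_k^\pi$ is nonnegative and, up to a small remainder, at most $\kappa p_k^\pi$. Moreover, $\Delta_k$ is nearly nonnegative once averaged over $1/\alpha$ episodes, and the actor barely moves in that time. For $\pi^\star$, the second term therefore has the favorable sign. For the actor, it is on average at most about $\kappa\ip{q^{\pi_k}}{\Delta_k}=\kappa(\ip{q^{\pi_k}}{c_k}-v_k(y_0))$. This is the amount saved by running, with probability $\kappa$, a policy that attains $v_k(y_0)$.

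\subsection{Theoretical guarantees}

The following theorem is proved in Appendix~\ref{sec:analysis}.

\begin{theorem}\label{thm:full}
There is an absolute constant $C_0$ with the following property. If $K\ge(SA\Tm\iota)^{C_0}$, then against any adaptive adversary, with probability at least $1-\delta$, Algorithm~\ref{alg:main} with full information satisfies
\[
R_K\le C_0\,\iota^4\big(\sqrt{D\Ts K}+D\sqrt{SAK}\big)
\]
whenever \eqref{eq:times} holds.
\end{theorem}

\begin{itemize}
\item \textbf{Optimality.} Both terms are necessary (Proposition~\ref{prop:lower}). The leading term improves on \citet{cl21} by a factor of $\min\{S\sqrt A,\sqrt{S\Ts/D}\}$.
\item \textbf{Computation.} Each episode requires one regularized Bellman equation and at most two convex programs in $\iota SA$ variables. The analysis assumes that they are solved exactly.
\end{itemize}

\begin{remark}
The threshold on $K$ is a polynomial of large degree, which we have not optimized. Below it, using the escape routine in every episode gives regret polynomial in $S,A,\Tm,\iota$. The bound therefore holds for all $K$ with an additive term of that size, but for small $K$ the bounds of \citet{cl21} can be better.
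\end{remark}

\section{Algorithm and theory: the bandit setting}\label{sec:bandit}

\paragraph{Estimating the averaged cost.} Let $N_k(x)$ be $(1-\xi_k)/(1-\kappa)$ times the number of visits of the run to $x$. In \eqref{eq:avg}, \eqref{eq:Z} and \eqref{eq:loss} we now use
\begin{equation}\label{eq:bandit}
r_k=\frac{N_k(c_k-\bc_k)+\tau(2-\bc_k)}{p_k+\tau},\qquad m_k=\bc_k .
\end{equation}
Only observed costs are needed. At rarely visited pairs, $\bc_k$ drifts toward the largest possible cost, so the tracker does not rely on stale estimates. Using $\bc_k$ as a baseline removes the first-order effect of the inexact importance weights $1/d_k$.

\paragraph{Regularizing states.} The large part of the variance of $Z_k$ comes from returning to a state many times. Within a phase, each return draws a fresh action from the same distribution, so this part is shared by the actions of that state. One barrier per state is enough to control it. Accordingly, $\cG$ consists of the singletons, with weight $\beta_1$, and the sets $\{y\}\times\cA$ for $y\in\cY$, with weight
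\begin{equation}\label{eq:beta2}
\beta_2=\sqrt{D\Ts K/S}.
\end{equation}
This value of $\beta_2$ is also used in $\lambda$.

\paragraph{Regret guarantee.} The rest of Algorithm~\ref{alg:main} is unchanged.

\begin{theorem}\label{thm:bandit}
There is an absolute constant $C_0$ with the following property. If $K\ge(SA\Tm\iota)^{C_0}$, then against any adaptive adversary, with probability at least $1-\delta$, the bandit version of Algorithm~\ref{alg:main} satisfies
\[
R_K\le C_0\,\iota^4\big(\sqrt{SD\Ts K}+D\sqrt{SAK}\big)
\]
whenever \eqref{eq:times} holds.
\end{theorem}

Again both terms are necessary. Appendix~\ref{sec:lower} proves this and explains why the theorem is consistent with the lower bound of \citet{clw21}.

\section{Discussion}

We have determined the minimax regret of adversarial SSP with unknown transitions, under both feedback models, up to logarithmic factors and for polynomially large $K$. The optimal regret for smaller $K$ remains open. The algorithm also needs upper bounds on $D$, $\Ts$ and $\Tm$, although the last enters only through $\iota$ and the threshold. Finally, we solve \eqref{eq:critic} in every episode. It would be useful to replace this by one incremental update, as in the single-loop method of \citet{ccdx22}.

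\appendix

\section{Analysis for both settings}\label{sec:analysis}

We write $C$ for an absolute constant and $\pol$ for a quantity bounded by $(SA\Tm\iota)^C$. Both may change between occurrences, and neither depends on $C_0$. We use finitely many inequalities of the forms $\pol\le K^{c}$, with $c>0$ absolute, and $C\le\iota$. They hold when $C_0$ is large enough. Unless stated otherwise, sums over $k$ run over $K_0<k\le K$. The expectation $\E_k$ conditions on the past and on $c_k$, before $\xi_k$ is drawn.

In both settings, the rate to be proved is
\[
\cR=D^2K/\beta_1+D\Ts K/\beta_2 .
\]
The numbers $1/\eta$, $\beta_1$ and $\beta_2$ lie between $\sqrt K/\pol$ and $\pol\sqrt K$, so $\lambda\le\pol/\sqrt K$. In addition,
\begin{equation}\label{eq:facts}
\frac{\Ts}\eta=\eta DK\le\cR,\qquad\beta_1+\beta_2\le\cR,\qquad\sum_{G\in\cG}\beta_G\le\iota\cR,\qquad\nu K=\frac1\kappa=\sqrt{K\tau}=K^{11/24}.
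\end{equation}
Since $\cR\ge\sqrt K$, Theorems~\ref{thm:full} and~\ref{thm:bandit} follow from the next statement.

\begin{theorem}\label{thm:general}
Under the assumptions of either theorem, with probability at least $1-\delta$, condition \eqref{eq:times} implies $R_K\le C\iota^4\cR+\pol/\kappa$.
\end{theorem}

\paragraph{The good event.} We use Azuma's inequality and the following standard bounds for an adapted sequence $W_k$. Each holds for all end times at once with probability at least $1-e^{-\iota}$:
\begin{gather}
\textstyle\sum_k(W_k-\E_kW_k)\le\theta\sum_k\E_kW_k^2+\iota/\theta\qquad\text{if }|W_k|\le1/\theta,\label{eq:freedman}\\
\textstyle\sum_kW_k\le2\sum_k\E_kW_k+B\iota,\qquad\sum_k\E_kW_k\le2\sum_kW_k+2B\iota\qquad\text{if }0\le W_k\le B.\label{eq:mult}
\end{gather}
The Chernoff bound, together with the fact that KL divergence dominates squared Hellinger distance, gives $|\widehat P_k^{1/2}-P^{1/2}|\le\sqrt{\iota/n_k}$. This fails with probability at most $2e^{-\iota}$ for each entry and sample size. It implies
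\begin{equation}\label{eq:valid}
\uP_k\le P,\qquad\sqrt{P}\le\sqrt{\uP_k}+2\sqrt{\iota/n_k}.
\end{equation}
In particular, $p_k^\pi\le q^\pi$ and $\|p_k^\pi\|_1\le H$.

Whether \eqref{eq:valid} holds is determined before episode $k$. In every martingale bound we set the increments to zero from its first failure onward, so it may be assumed when bounding increments. We invoke at most $C\iota^3S^2AK$ events, each failing with probability at most $2e^{-\iota}$. Their intersection has probability at least $1-\delta$. All statements below are made on this intersection and under \eqref{eq:times}.

\paragraph{Key lemmas.} Let $\tq^\pi$ be the occupancy measure of $\pi$ under $P$ with cuts. Abbreviate $q_k=q^{\pi_k}$, $\tq_k=\tq^{\pi_k}$, $q^\star=q^{\pi^\star}$ and $p_k^\star=p_k^{\pi^\star}$, where $\pi^\star$ ignores the clock. An \emph{epoch} is a maximal interval on which $n_k$ is constant. There are at most $\pol$ epochs.

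Let $L_k$ be the cost actually paid during the run of episode $k$, plus $16D$ if the escape routine is called. The first lemma relates the clocked process to the original problem.

\begin{lemma}\label{lem:clock}
\begin{enumerate}
\item[(a)] The learner's total cost is at most $\sum_kL_k+\pol/\kappa$.
\item[(b)] If $\pi$ is run in episode $k$, then $L_k$ has conditional mean at most $\ip{q^\pi}{c_k}+1/K$ and conditional second moment at most $CD^2+4\iota\ip{\tq^\pi}{tc_k}$. Moreover, $\|q^\pi-\tq^\pi\|_1\le1/K$.
\item[(c)] We have $\|q^\star\|_1\le\Ts$ and
\[
\sum_k\ip{q^\star}{c_k}\le\sum_{k=1}^KJ_k^{\pi^\star}(s_0)+\pol\le DK+\pol,\qquad\sum_k\ip{q^\star}{tc_k}\le2D\Ts K+\pol .
\]
\end{enumerate}
\end{lemma}

The error of the lower model splits into a small multiplicative part, which is Lipschitz in the occupancy measure, and a remainder.

\begin{lemma}\label{lem:model}
Let $k>K_0$ and let $\pi,\pi'$ be stationary policies on $\cY$.
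\begin{enumerate}
\item[(a)] $\|q^\pi-p_k^\pi\|_1\le\pol\cdot K^{-1/8}$, and row $x$ of $P-\uP_k$ sums to at most $\kappa+\rho_k(x)$.
\item[(b)] There is a vector $f_k^\pi$, depending on $k$ only through its epoch, such that $0\le f_k^\pi\le\kappa p_k^\pi$,
\[
\|f_k^\pi-f_k^{\pi'}\|_1\le2\iota H\kappa\|p_k^\pi-p_k^{\pi'}\|_1,\qquad\|q^\pi-p_k^\pi-f_k^\pi\|_1\le2H\ip{p_k^\pi}{\rho_k}+2/K .
\]
The last bound also holds with $\tq^\pi$ in place of $q^\pi$.
\item[(c)] $\sum_k(\gamma_k+\ip{p_k}{\sigma_k})\le\pol/\kappa$ and $\sum_k\|q^{\mu_k}-p_k^{\mu_k}\|_1\le\pol\cdot K\tau$.
\end{enumerate}
\end{lemma}

Write $f_k=f_k^{\pi_k}$ and $f_k^\star=f_k^{\pi^\star}$. Since $2/K\le\nu\le\min\{\gamma_k,\tau\}$, we have
\begin{equation}\label{eq:close}
\|q_k-p_k-f_k\|_1\le\gamma_k,\quad\|\tq_k-p_k-f_k\|_1\le\gamma_k,\quad\tq_k\le2d_k,\qu\sigma_k\ge\frac{\gamma_k}{d_k}\ge\frac{\kappa\tau}{p_k+\tau}\ge\frac\nu{2H}.
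\end{equation}
The next three lemmas concern the critic. Let $\Var_k=Pv_k^2-(Pv_k)^2$, and recall \eqref{eq:eDelta}.

\begin{lemma}\label{lem:critic}
We have $0\le\bc_k\le2$, $0\le v_k\le3D$, $|\Delta_k|\le5D$ and $\Delta_k\ge c_k-\bc_k-\tau\iota$. For every $\pi$,
\begin{gather}
\ip{q^\pi}{c_k}=v_k(y_0)+\ip{q^\pi}{\Delta_k},\qquad\ip{p_k^\pi}{c_k+e_k}=v_k(y_0)+\ip{p_k^\pi}{\Delta_k},\label{eq:identity}\\
\ip{p_k^\pi}{\Var_k}\le10D^2+6D\ip{p_k^\pi}{\bc_k}.\label{eq:totalvar}
\end{gather}
\end{lemma}

\begin{lemma}[The tracker attains the critic's value]\label{lem:tracker}
$\sum_k\big(\ip{q^{\mu_k}}{c_k}-v_k(y_0)\big)\le\pol\cdot K\tau$.
\end{lemma}

\begin{lemma}[Slowly varying weights]\label{lem:slow}
Let $u_k\in\Omega_k$ and $w_k\in\mathbb R^{\cX}$, possibly depending on the whole history, satisfy $|w_k|\le\kappa u_k$ and $\sum_{k<K}\|w_{k+1}-w_k\|_1\le\pol\cdot\kappa\sqrt K/\tau$. Then
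\[
\Big|\sum_k\ip{w_k}{\bc_k-c_k}\Big|\le2\sum_k\ip{u_k}{\sigma_k}+\pol/\kappa .
\]
\end{lemma}

The last two lemmas concern the estimator and the actor. Define
\[
\omega_k=\frac{f_k}{p_k+\tau},\qquad\Lambda=\sum_k\ip{p_k}{\lambda(c_k+\bc_k)},\qquad\Lambda^\star=\sum_k\ip{p_k^\star}{\lambda(c_k+\bc_k)},\qquad\Xi=\sum_k\ip{p_k^\star}{\sigma_k}.
\]

\begin{lemma}\label{lem:est}
The following bounds hold:
\begin{gather}
\big|m_k+\E_kZ_k-c_k-e_k-\omega_k(c_k-m_k)\big|\le21D\sigma_k,\label{eq:bias}\\
\sum_k\big(L_k-\E_kL_k-\ip{p_k}{Z_k-\E_kZ_k}\big)\le C\Lambda+C\iota\cR+\pol/\kappa,\label{eq:devlearner}\\
\sum_k\ip{p_k^\star}{Z_k-\E_kZ_k-b_k}\le C\iota\Lambda^\star+C\iota\cR+\Xi+\pol/\kappa .\label{eq:devstar}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:actor}
We have $\sum_{k<K}\|p_{k+1}-p_k\|_1\le\pol\sqrt K$ and
\[
\sum_k\ip{p_k-p_k^\star}{g_k}+\sum_k\ip{p_k}{b_k}\le C\Lambda+C\iota^4\cR+\pol/\kappa .
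\]
\end{lemma}

All seven lemmas are proved in Appendix~\ref{sec:key}.

\paragraph{Proof of Theorem~\ref{thm:general}.}
We first list the weights to which Lemma~\ref{lem:slow} applies. By Lemmas~\ref{lem:model}(b) and~\ref{lem:actor} and the bound on the number of epochs, the total variation of $f_k$ over $k$ is at most $\pol\cdot\kappa\sqrt K$. Also $0\le\omega_k\le\kappa$ and
\[
|\omega_{k+1}-\omega_k|\le\big(|f_{k+1}-f_k|+\kappa|p_{k+1}-p_k|\big)/\tau .
\]
The vectors $p_k^\star$ and $f_k^\star$ are constant on epochs, and $C\iota\lambda\le\kappa$. Hence the lemma applies to
\begin{align*}
&\kappa p_k-(1-\kappa)f_k,\quad\omega_kp_k,\quad C\iota\lambda p_k&&\text{with }u_k=p_k,\\
&f_k^\star,\quad\omega_kp_k^\star,\quad C\iota\lambda p_k^\star&&\text{with }u_k=p_k^\star .
\end{align*}
Its bound is $\pol/\kappa$ in the first row, by Lemma~\ref{lem:model}(c), and $2\Xi+\pol/\kappa$ in the second.

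\emph{Step 1: the tracker pays for the actor's model error.} Let $w_k=\kappa p_k-(1-\kappa)f_k$, so that $0\le w_k\le\kappa p_k$. By \eqref{eq:identity}, \eqref{eq:close} and the bounds on $\Delta_k$,
\begin{align*}
(1-\kappa)\ip{q_k}{c_k}+\kappa v_k(y_0)&=\ip{p_k}{c_k+e_k}-\ip{p_k-(1-\kappa)q_k}{\Delta_k}\\
&\le\ip{p_k}{c_k+e_k}+\ip{w_k}{\bc_k-c_k}+\kappa\tau\iota H+5D\gamma_k .
\end{align*}
Lemma~\ref{lem:clock}(b) gives $\E_kL_k\le(1-\kappa)\ip{q_k}{c_k}+\kappa\ip{q^{\mu_k}}{c_k}+1/K$. Summing and using Lemmas~\ref{lem:model}(c), \ref{lem:tracker} and~\ref{lem:slow}, we obtain
\begin{equation}\label{eq:step1}
\sum_k\E_kL_k\le\sum_k\ip{p_k}{c_k+e_k}+\pol/\kappa .
\end{equation}

\emph{Step 2: passing to the actor's losses.} Note that $c_k-m_k$ is either $0$ or $c_k-\bc_k$. By \eqref{eq:bias} and Lemma~\ref{lem:slow} with weights $\omega_kp_k$, we may replace $c_k+e_k$ by $m_k+\E_kZ_k$ in \eqref{eq:step1}. Then \eqref{eq:devlearner}, \eqref{eq:loss} and Lemmas~\ref{lem:model}(c) and~\ref{lem:actor} give
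\begin{align*}
\sum_kL_k&\le\sum_k\ip{p_k}{g_k+b_k-\iota\lambda\bc_k}+C\Lambda+C\iota\cR+\pol/\kappa\\
&\le\sum_k\ip{p_k^\star}{g_k}-\iota\sum_k\ip{p_k}{\lambda\bc_k}+C\Lambda+C\iota^4\cR+\pol/\kappa .
\end{align*}
Lemma~\ref{lem:slow} shows that $\Lambda\le2\sum_k\ip{p_k}{\lambda\bc_k}+\pol/\kappa$. Since $\iota\ge2C$,
\begin{equation}\label{eq:step2}
\sum_kL_k\le\sum_k\ip{p_k^\star}{g_k}+C\iota^4\cR+\pol/\kappa .
\end{equation}

\emph{Step 3: the comparator.} By \eqref{eq:identity} and Lemma~\ref{lem:model}(b),
\[
\ip{p_k^\star}{c_k+e_k}-\ip{q^\star}{c_k}=-\ip{q^\star-p_k^\star}{\Delta_k}\le\ip{f_k^\star}{\bc_k-c_k}+\kappa\tau\iota H+10DH\ip{p_k^\star}{\sigma_k}+\frac{10D}K .
\]
Combine this with \eqref{eq:bias}, and apply Lemma~\ref{lem:slow} to $f_k^\star$ and to $\omega_kp_k^\star$. This yields
\[
\sum_k\ip{p_k^\star}{m_k+\E_kZ_k}\le\sum_k\ip{q^\star}{c_k}+(10DH+21D+4)\Xi+\pol/\kappa .
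\]
By \eqref{eq:devstar}, the terms $Z_k-\E_kZ_k-b_k+\iota\lambda\bc_k$ of $g_k$ contribute at most $C\iota\Lambda^\star+C\iota\cR+\Xi+\pol/\kappa$. Lemma~\ref{lem:slow}, the inequality $p_k^\star\le q^\star$, Lemma~\ref{lem:clock}(c) and \eqref{eq:facts} give
\[
C\iota\Lambda^\star\le2C\iota\sum_k\ip{q^\star}{\lambda c_k}+2\Xi+\pol/\kappa,\qquad\sum_k\ip{q^\star}{\lambda c_k}\le C\iota\cR+\pol .
\]
The total coefficient of $\Xi$ is $10DH+21D+7\le40DH$, so the bonus in \eqref{eq:loss} cancels it. Therefore
\[
\sum_k\ip{p_k^\star}{g_k}\le\sum_k\ip{q^\star}{c_k}+C\iota^2\cR+\pol/\kappa .
\]
Together with \eqref{eq:step2} and Lemma~\ref{lem:clock}(a) and (c), this proves the theorem.\qed

\section{Proof of key lemmas}\label{sec:key}

\subsection{Proof of Lemma~\ref{lem:clock}}

(a) By Hoeffding's inequality, the escape routine's estimate at each known pair has $\ell_1$ error at most $(S+1)\sqrt{\iota/n_0}\le1/(16D)$. A step-by-step coupling shows that the true and estimated success probabilities of any $4D$-step policy differ by at most $1/8$. The fast policy succeeds with probability at least $3/4$ by Markov's inequality. Each attempt therefore succeeds with conditional probability at least $1/2$.

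By \eqref{eq:mult}, for every $n$ the first $n$ attempts contain at least $n/4-\iota$ successes. If the routine is called $M$ times, there are at most $M+SAn_0$ successes in total. It thus takes at most $16DM+\pol$ steps. The term $16DM$ is included in the charges $L_k$. The warm-up charges total at most $K_0(\iota H+16D)\le\pol/\kappa$.

(b) A run is cut with probability at most $\iota e^{-\iota}\le1/(HK)$. Its expected remaining length is at most $H$, so $\|q^\pi-\tq^\pi\|_1\le1/K$. Since $16D\le H$, cuts contribute at most $1/K$ to the mean charge. A step in the last phase costs at most $1$ and incurs an expected escape charge of at most $16D/H_\iota\le1$. The cost $2$ covers both.

Numbers $u_h\in[0,1]$ satisfy $(\sum_hu_h)^2\le2\sum_hhu_h$. Every executed step has $h\le\iota t(x_h)$. These two facts give the second moment bound.

(c) The clock only shortens trajectories, so $\|q^\star\|_1\le\Ts$. At least $\log_2K$ phases before the last one have $H_j=16\Tm$. From any state, $\pi^\star$ leaves such a phase before reaching the goal with probability at most $\Tm/H_j=1/16$. Its expected time in the last phase is thus at most $\Tm/K$. This gives the first bound, and comparison with the fast policy gives $\sum_{k=1}^KJ_k^{\pi^\star}(s_0)\le DK$.

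In fact, $\sum_{k=1}^KJ_k^{\pi^\star}(s)\le DK$ for every $s$ that $\pi^\star$ visits with positive probability. Otherwise, switching to the fast policy at the first visit to $s$ would give a strictly better policy, with a finite occupancy measure $q$ on $\cS\times\cA$. Consider the stationary policy that plays $q(s',\cdot)/q(s')$ where $q(s')>0$ and is fast elsewhere. Its occupancy measure is the smallest nonnegative solution of its flow equations, so it is at most $q$. This policy reaches every state in the support of $q$ with positive probability, so it is proper. This contradicts the optimality of $\pi^\star$.

In phase $j$, one step increases $t$ by $H_{j+1}\le2H_j$ with probability $1/H_j$. Hence $t$ has mean at most $2h$ at step $h$. The clock is independent of the trajectory of $\pi^\star$. Apart from $\pol$ for the last phase, $\sum_k\ip{q^\star}{tc_k}$ is therefore at most
\[
2\sum_{k=1}^K\E^{\pi^\star}\Big[\sum_hh\,c_k(s_h,a_h)\Big]=2\,\E^{\pi^\star}\Big[\sum_h\sum_{k=1}^KJ_k^{\pi^\star}(s_h)\Big]\le2D\Ts K .
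\]
The identity in this display is also used by \citet{clw21}.\qed

\subsection{Proof of Lemma~\ref{lem:model}}

By \eqref{eq:valid}, $P-\uP_k\le4\sqrt{P\iota/n_k}$. Since $|\cY|=\iota S$, row $x$ of $P-\uP_k$ sums to at most $\varepsilon_k(x)$. Each unit of mass lost by the lower model would have produced at most $H$ further visits in expectation. Thus
\begin{equation}\label{eq:sim}
\|q^\pi-p_k^\pi\|_1\le H\ip{p_k^\pi}{\varepsilon_k}.
\end{equation}
A run has at most $\iota H$ steps. Hence the $i$th visit to $x$ occurs in an episode with $n_k(x)\ge\max\{1,(i-\iota H)/2\}$, and the sum of $\varepsilon_k^2(x_h)$ over all steps of all runs is at most $\pol$. By \eqref{eq:mult} and Lemma~\ref{lem:clock}(b),
\begin{equation}\label{eq:count}
\sum_{k\le K_0}\ip{q^{\pi_k}}{\varepsilon_k^2}+\sum_{k>K_0}\ip{(1-\kappa)q_k+\kappa q^{\mu_k}}{\varepsilon_k^2}\le\pol .
\end{equation}

(a) By \eqref{eq:count} and Cauchy--Schwarz, some $i\le K_0$ has $\ip{q^{\pi_i}}{\varepsilon_i}\le\pol\cdot K^{-1/8}$. Use \eqref{eq:sim} twice, the inequality $\varepsilon_k\le\varepsilon_i$, and the choice of $\pi_i$:
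\[
\|q^\pi-p_k^\pi\|_1\le H\ip{q^\pi}{\varepsilon_i}\le H(1+H)\ip{p_i^\pi}{\varepsilon_i}\le H(1+H)\ip{q^{\pi_i}}{\varepsilon_i}.
\]
Next, let $\kappa'=\kappa/(2\iota H)$ and $P^\circ=\min\{P,(1+\kappa')\uP_k\}$. Squaring \eqref{eq:valid} gives $P\le(1+\kappa')\uP_k+8\iota/(\kappa'n_k)$. Hence row $x$ of $P-P^\circ$ sums to at most $\rho_k(x)$. Each row of $P^\circ-\uP_k$ sums to at most $\kappa'$.

(b) Let $\tq^\circ$ and $\tilde p$ be the occupancy measures of $\pi$, with cuts, under $P^\circ$ and $\uP_k$. Set $f_k^\pi=\tq^\circ-\tilde p$. Each of these measures is a sum over paths of at most $\iota H$ steps. The weight of a path is a product of transition probabilities times a product of action probabilities. The first product under $P^\circ$ is between $1$ and $(1+\kappa')^{\iota H}\le1+\kappa$ times that under $\uP_k$. This gives $0\le f_k^\pi\le\kappa p_k^\pi$.

It also bounds $\|f_k^\pi-f_k^{\pi'}\|_1$ by $\kappa$ times the $\ell_1$ distance between the path weights of $\pi$ and $\pi'$ under $\uP_k$. Replace the action probabilities one step at a time. For each of the $\iota H$ path lengths, this bounds the distance by
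\[
\sum_yp_k^\pi(y)\|\pi(\cdot|y)-\pi'(\cdot|y)\|_1\le2\|p_k^\pi-p_k^{\pi'}\|_1 .
\]
Finally, the argument for \eqref{eq:sim} gives $\|\tq^\pi-\tq^\circ\|_1\le H\ip{\tq^\circ}{\rho_k}\le2H\ip{p_k^\pi}{\rho_k}$. Since $\|p_k^\pi-\tilde p\|_1\le\|q^\pi-\tq^\pi\|_1\le1/K$, both remainder bounds follow.

(c) We have $\gamma_k\le\nu+2\iota H^2\ip{q_k}{\varepsilon_k^2}/\kappa$ and $\ip{p_k}{\sigma_k}\le(|\cX|+1)\gamma_k$. The first claim follows from \eqref{eq:count}. By \eqref{eq:sim}, \eqref{eq:count} and Cauchy--Schwarz, the second sum is at most $\pol\sqrt{K/\kappa}=\pol\cdot K^{35/48}\le\pol\cdot K\tau$.\qed

\subsection{Proof of Lemma~\ref{lem:critic}}

Since $\alpha(N_k+\tau)\le\tau$, each entry of $\bc_{k+1}$ is a convex combination of $2$ and the corresponding entries of $\bc_k$ and $c_k$. Hence $0\le\bc_k\le2$.

Let $\mathsf u$ be the uniform distribution on $\cA$. For every $\pi$ and $y$, \eqref{eq:critic} gives
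\[
\ip{\pi(\cdot|y)}{Q_k(y,\cdot)}+\tau\KL(\pi(\cdot|y)\|\mathsf u)=v_k(y)+\tau\KL(\pi(\cdot|y)\|\mu_k(\cdot|y)).
\]
Multiply by $p_k^\pi(y)$, sum over $y$, and use the flow equations:
\begin{equation}\label{eq:soft}
\ip{p_k^\pi}{\bc_k}+\tau\sum_yp_k^\pi(y)\KL(\pi(\cdot|y)\|\mathsf u)=v_k(y_0)+\tau\sum_yp_k^\pi(y)\KL(\pi(\cdot|y)\|\mu_k(\cdot|y)).
\end{equation}
The same identity holds from any initial state. Taking $\pi=\mu_k$ shows that $v_k\ge0$. Taking the fast policy shows that $v_k\le(2+\tau\log A)D\le3D$, whence $|\Delta_k|\le5D$. Also,
\begin{equation}\label{eq:sub}
v_k\le Q_k+\tau\log A\le\bc_k+Pv_k+\tau\iota,
\end{equation}
which is the lower bound on $\Delta_k$. The flow equations give $\ip{q^\pi}{Pv_k-v_k}=\ip{p_k^\pi}{\uP_kv_k-v_k}=-v_k(y_0)$, and \eqref{eq:identity} follows.

For the variance, \eqref{eq:sub} implies $v_k^2-(Pv_k)^2\le6D(\bc_k+\tau\iota)$. The lower model loses total mass at most one, so
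\[
\ip{p_k^\pi}{Pv_k^2-v_k^2}=-v_k(y_0)^2+\ip{p_k^\pi}{(P-\uP_k)v_k^2}\le9D^2 .
\]
Adding these bounds and using $6\tau\iota H\le1$ proves \eqref{eq:totalvar}.\qed

\subsection{Proof of Lemma~\ref{lem:tracker}}

In the bandit setting, $\E_kN_k=\tq_k$, so
\[
\E_kr_k=c_k-\bc_k+\frac{\tau(2-c_k)}{p_k+\tau}+\frac{(\tq_k-p_k)(c_k-\bc_k)}{p_k+\tau}.
\]
By \eqref{eq:close}, the last term is at most $2(\kappa+\gamma_k/\tau)\le4\gamma_k/\tau$ in absolute value. In both settings, therefore,
\begin{equation}\label{eq:r}
|r_k|\le\frac\pol\tau,\qquad-\frac{4\gamma_k}\tau\le\E_kr_k-(c_k-\bc_k)\le\frac{2\tau}{p_k+\tau}+\frac{4\gamma_k}\tau .
\end{equation}

Let $\Phi_k(c)$ be the minimum over $\pi$ of the left side of \eqref{eq:soft}, with $c$ in place of $\bc_k$. This function depends on $k$ only through the epoch. It lies in $[0,3D]$ when $0\le c\le2$. For $u\in\mathbb R^{\cX}$, the $Q$-function of $\mu_k$ for the cost $u$ is bounded by $H\|u\|_\infty$. The performance difference identity thus gives
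\[
\ip{p_k^\pi-p_k^{\mu_k}}u\ge-H\|u\|_\infty\sum_yp_k^\pi(y)\|\pi(\cdot|y)-\mu_k(\cdot|y)\|_1 .
\]
Add this to \eqref{eq:soft}, apply Pinsker's inequality, and minimize the resulting quadratic at each state:
\[
\Phi_k(\bc_k+u)\ge\Phi_k(\bc_k)+\ip{p_k^{\mu_k}}u-\frac{H^3\|u\|_\infty^2}{2\tau}.
\]
With $u=\alpha r_k$, these inequalities telescope within each epoch. Since $\alpha=\tau^4$,
\[
\sum_k\ip{p_k^{\mu_k}}{r_k}\le\frac\pol\alpha+\frac{\pol\cdot K\alpha}{\tau^3}\le\pol\cdot K\tau .
\]
By Azuma's inequality, replacing $r_k$ by $\E_kr_k$ costs at most $\pol\sqrt K/\tau$. By \eqref{eq:r} and Lemma~\ref{lem:model}(c), replacing that by $c_k-\bc_k$ costs at most $\pol/(\kappa\tau)$. Both are at most $\pol\cdot K\tau$. Finally, $\ip{p_k^{\mu_k}}{\bc_k}\le v_k(y_0)$ by \eqref{eq:soft}, and Lemma~\ref{lem:model}(c) lets us replace $\ip{p_k^{\mu_k}}{c_k}$ by $\ip{q^{\mu_k}}{c_k}$.\qed

\subsection{Proof of Lemma~\ref{lem:slow}}

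Set $o_{K_0+1}=0$ and $o_{k+1}=(1-\alpha)o_k+\alpha(r_k-\E_kr_k)$. For each $k$ and each coordinate, Azuma's inequality gives $|o_k|\le\pol\sqrt\alpha/\tau=\pol\cdot\tau$. These events do not involve $w_k$ or $u_k$. By construction,
\[
\E_kr_k=\frac{(\bc_{k+1}-o_{k+1})-(\bc_k-o_k)}\alpha-o_k .
\]
Since $\|w_k\|_1\le\kappa H$, summation by parts yields
\[
\Big|\sum_k\ip{w_k}{\E_kr_k}\Big|\le\pol\Big(\frac{\kappa\sqrt K}{\alpha\tau}+\kappa K\tau\Big)\le\frac\pol\kappa,
\]
where we used $\sqrt K/(\alpha\tau)=K\tau$. By \eqref{eq:r} and \eqref{eq:close},
\[
\big|\ip{w_k}{\E_kr_k-(c_k-\bc_k)}\big|\le2\ip{u_k}{\sigma_k}+4H\gamma_k .
\]
Summing over $k$ and using Lemma~\ref{lem:model}(c) finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:est}}\label{sec:pfest}

We use throughout that $0\le e_k\le3D\min\{1,\kappa+\rho_k\}$ and $|c_k-m_k|\le\min\{2,c_k+\bc_k\}$.

\paragraph{Bias.} Since $\E_kZ_k=\tq_k(c_k-m_k+e_k)/d_k$,
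\[
m_k+\E_kZ_k-c_k-e_k=(\tq_k/d_k-1)(c_k-m_k+e_k).
\]
By \eqref{eq:close}, $|\tq_k/d_k-1-f_k/d_k|\le2\gamma_k/d_k$. Also $|f_k/d_k-\omega_k|=\omega_k|\tau-\gamma_k|/d_k\le2\gamma_k/d_k$. The left side of \eqref{eq:bias} is therefore at most $20D\gamma_k/d_k+3D\kappa(\kappa+\rho_k)$. This is at most $21D\sigma_k$, because $3\kappa^2\le\nu/(2H)\le\gamma_k/d_k$.

\paragraph{Fluctuations along the learner.} We have
\[
\ip{p_k}{Z_k}=\frac{1-\xi_k}{1-\kappa}\sum_h\frac{p_k(x_h)}{d_k(x_h)}\Big[(c_k-m_k)(x_h)+\big(v_k(y_{h+1})-Pv_k(x_h)\big)+e_k(x_h)\Big],
\]
and $p_k/d_k\le1$. Bound the second moment of the first part as in Lemma~\ref{lem:clock}(b). The second part is a sum of martingale differences. For the third, use Cauchy--Schwarz. Combining these with Lemma~\ref{lem:clock}(b) and \eqref{eq:close} gives
\[
\E_k\big(L_k-\ip{p_k}{Z_k}\big)^2\le CD^2+C\iota\ip{p_k}{t(c_k+\bc_k)}+C\ip{p_k}{\Var_k}+\pol\cdot(\kappa+\gamma_k).
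\]
Moreover, $|L_k-\ip{p_k}{Z_k}|\le\pol$. Inequality \eqref{eq:devlearner} follows from \eqref{eq:freedman} with $1/\theta=\beta_1+\beta_2$, together with \eqref{eq:totalvar} and \eqref{eq:facts}.

\paragraph{Splitting the estimator.} We write $Z_k=\sum_{G\in\cG}Z_k^G$, with $Z_k^G$ supported on $G$. This split is used only in the analysis. In the bandit setting, for $G=\{y\}\times\cA$ and $x=(y,a)$, let
\[
Z_k^G(x)=(c_k-m_k)(x)\,N_k(y)\,\pi_k(a|y)/d_k(x).
\]
The singleton $\{x\}$ receives the rest. In both settings, $d_k(x)Z_k^{\{x\}}(x)$ equals $(1-\xi_k)/(1-\kappa)$ times
\[
(c_k-m_k)(x)\sum_{h:\,y_h=y}\big(\mathbf 1\{a_h=a\}-\pi_k(a|y)\big)+\sum_{h:\,x_h=x}\big(v_k(y_{h+1})-Pv_k(x)\big)+\sum_{h:\,x_h=x}e_k(x).
\]
The first two sums are martingales, and a run visits $y$ at most $\iota t(x)$ times. With all vectors evaluated at $x$, it follows that
\begin{align*}
d_k^2\,\E_k\big(Z_k^{\{x\}}\big)^2&\le C\tq_k\big(c_k+\bc_k+\Var_k+\iota He_k^2\big),\\
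d_k^2\,\E_k\big(Z_k^{\{y\}\times\cA}\big)^2&\le C\tq_k\,\pi_k(a|y)\,\iota t\,(c_k+\bc_k).
\end{align*}
Put $M_k(G)=p_k(G)+\tau$. Both $M_k(\{x\})$ and $\pi_k(a|y)M_k(\{y\}\times\cA)$ are at most
\[
p_k(x)+\tau\le d_k(x)\big(1+\sigma_k(x)/\kappa\big).
\]
Since $\sigma_k\le2$, we obtain the pathwise bounds
\begin{equation}\label{eq:bounded}
(p_k+\nu)|Z_k^G|\le\pol,\qquad M_k(G)|Z_k^G|\le\pol/\kappa\le\beta_G/(256\iota).
\end{equation}
Using also $\tq_k\le2d_k$, we find
\[
\Sigma_k:=\sum_{G\in\cG}\frac{M_k(G)}{\beta_G}\E_k(Z_k^G)^2\le C\Big(1+\frac{\sigma_k}\kappa\Big)\Big(\lambda(c_k+\bc_k)+\frac{\Var_k+\iota He_k^2}{\beta_1}\Big).
\]
The last factor is at most $\pol/\sqrt K$, and $1/(\kappa\sqrt K)=\sqrt\tau$. Furthermore, \eqref{eq:close} gives $e_k^2/\beta_1\le\pol\cdot(\kappa+\rho_k)/\sqrt K\le\pol\sqrt\tau\,\sigma_k$. Hence $\Sigma_k\le\pol$, and by \eqref{eq:totalvar},
\begin{equation}\label{eq:Sigma}
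\ip u{\Sigma_k}\le C\ip u{\lambda(c_k+\bc_k)}+\frac{CD^2}{\beta_1}+\frac{\ip u{\sigma_k}}{256\iota}\qquad\text{for all }u\in\Omega_k .
\end{equation}

\paragraph{Fluctuations along the comparator.} Fix $G$ and $x\in G$. Group the episodes by the integer $n$ with $2^{n-1}<1/M_k(G)\le2^n$. For each $n$ and each starting time, apply \eqref{eq:freedman} to $Z_k^G(x)$ on that group, with $\theta=256\iota/(\beta_G2^n)$. This is allowed by \eqref{eq:bounded}. The values $2^n$ that occur sum to at most $4\phi_K(G)$. Thus every interval $I$ of episodes satisfies
\[
\sum_{k\in I}\Big(Z_k^G-\E_kZ_k^G-\frac{256\iota M_k(G)}{\beta_G}\E_k(Z_k^G)^2\Big)(x)\le\frac{\beta_G\phi_K(G)}{64}.
\]
Let $W_k=Z_k-\E_kZ_k-256\iota\Sigma_k-b_k$. The bonuses $b_k$ are nonnegative and telescope. Hence $\sum_kW_k\le0$, and $\sum_{k\in I}W_k\le\pol\sqrt K/\tau$ for every $I$.

Let $\underline p$ be the entrywise minimum of $p_k^\star$ over $k>K_0$. By Lemma~\ref{lem:model}(a) and the bound on the number of epochs, $\|p_k^\star-\underline p\|_1\le\|q^\star-\underline p\|_1\le\pol\cdot K^{-1/8}$. Summing epoch by epoch gives
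\[
\sum_k\ip{p_k^\star}{W_k}\le\sum_k\ip{p_k^\star-\underline p}{W_k}\le\pol\cdot K^{-1/8}\sqrt K/\tau=\pol/\kappa .
\]
Now \eqref{eq:Sigma} with $u=p_k^\star$ proves \eqref{eq:devstar}.\qed

\subsection{Proof of Lemma~\ref{lem:actor}}

We use the notation of Appendix~\ref{sec:pfest} and the following properties of the regularizer, which are proved in Appendix~\ref{sec:aux}. Let $\mathcal K=\{p\ge0:\|p\|_1\le H\}$ and $\Psi_0(p)=\sum_x\psi(p(x))$.

\begin{lemma}\label{lem:reg}
On $\mathcal K$, each $\psi_G$ is convex, $|\psi_G|\le C\iota^3$, $0\le\Psi_0(p)\le\iota\|p\|_1$, and $\|\nabla\Psi\|_\infty\le\pol\sqrt K/\tau$. Let $p,p'\in\mathcal K$ and $M=p(G)+\tau$. Then:
\begin{enumerate}
\item[(a)] $\Br_{\Psi_0}(p',p)\ge\|p'-p\|_1^2/(4H)$.
\item[(b)] If $2\eta|g|\le1$, then $\ip{p-p'}g-\frac1{2\eta}\Br_{\Psi_0}(p',p)\le2\eta\ip{p+\nu}{g^2}$.
\item[(c)] If $g$ is supported on $G$ and $M|g|\le\beta/32$, then $\ip{p-p'}g-\frac\beta2\Br_{\psi_G}(p',p)\le\frac{8M}\beta\ip{p+\nu}{g^2}$.
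\end{enumerate}
\end{lemma}

Write $g_k=g_k^0+\sum_G(Z_k^G-b_k^G)$. Here $g_k^0=m_k+\iota\lambda\bc_k-40DH\sigma_k$, and $b_k^G$ is the contribution of $G$ to $b_k$. On $G$ we have $M_k(G)b_k^G=\beta_G\chi_k(G)/64$, where $\chi_k(G)=1-\phi_{k-1}(G)/\phi_k(G)\in[0,1]$. Since $1-1/u\le\log u$, we have $\sum_k\chi_k(G)\le2\iota$. Using $A\nu\le\tau$ and \eqref{eq:facts}, we get
\begin{equation}\label{eq:bonus}
\sum_k\sum_G\Big(\ip{p_k}{b_k^G}+\frac{M_k(G)}{\beta_G}\ip{p_k+\nu}{(b_k^G)^2}\Big)\le C\iota^2\cR .
\end{equation}

Let $\Gamma_k=\ip{p_k-p'_k}{g_k}-\frac12\Br_\Psi(p'_k,p_k)$. We have $|g_k^0|\le\pol$, so by \eqref{eq:bounded} and Lemma~\ref{lem:reg},
\[
\Gamma_k\le2\eta\ip{p_k+\nu}{(g_k^0)^2}+16\sum_G\frac{M_k(G)}{\beta_G}\ip{p_k+\nu}{(Z_k^G)^2+(b_k^G)^2}.
\]
Since $(g_k^0)^2\le C(c_k+\bc_k)+\pol\cdot\sigma_k$, the first term sums to at most $C\Lambda+\pol/\kappa$. The terms in $Z_k^G$ are at most $\pol$ by \eqref{eq:bounded}, and their conditional mean is $16\ip{p_k+\nu}{\Sigma_k}$. Then \eqref{eq:mult}, \eqref{eq:Sigma}, \eqref{eq:bonus} and Lemma~\ref{lem:model}(c) give
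\begin{equation}\label{eq:stab}
\sum_k\Gamma_k\le C\Lambda+C\iota^2\cR+\pol/\kappa\le\pol\sqrt K .
\end{equation}

\paragraph{Movement.} Comparing $p'_k$ with the feasible point $p_k$ shows that $\Br_\Psi(p'_k,p_k)\le\ip{p_k-p'_k}{g_k}$. Hence $\Br_\Psi(p'_k,p_k)\le2\Gamma_k$, and Lemma~\ref{lem:reg}(a) gives $\|p'_k-p_k\|_1^2\le8\eta H\Gamma_k$. By Cauchy--Schwarz and \eqref{eq:stab}, $\sum_k\|p'_k-p_k\|_1\le\pol\sqrt K$. Since $p_{k+1}=p'_k$ except at the ends of epochs, the first claim follows.

\paragraph{Regret.} The optimality conditions for $p'_k$ and for the projection $p_{k+1}$ give
\begin{align*}
\ip{p_k-p_k^\star}{g_k}&\le\Gamma_k+\Br_\Psi(p_k^\star,p_k)-\Br_\Psi(p_k^\star,p'_k),\\
\Br_\Psi(p_{k+1}^\star,p_{k+1})&\le\Br_\Psi(p_{k+1}^\star,p'_k)\le\Br_\Psi(p_k^\star,p'_k)+\frac{\pol\sqrt K}\tau\|p_{k+1}^\star-p_k^\star\|_1 .
\end{align*}
By Lemma~\ref{lem:model}(a), the last terms sum to at most $\pol\cdot K^{-1/8}\sqrt K/\tau=\pol/\kappa$. For $k=K_0+1$, the point $p_k$ minimizes $\Psi$, so
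\[
\Br_\Psi(p_k^\star,p_k)\le\Psi(p_k^\star)-\Psi(p_k)\le\frac{\iota\Ts}\eta+C\iota^3\sum_G\beta_G\le C\iota^4\cR .
\]
Telescoping and adding \eqref{eq:bonus} and \eqref{eq:stab} proves the second claim.\qed

\section{Proof of the auxiliary lemma}\label{sec:aux}

We prove Lemma~\ref{lem:reg}. On $[0,H]$ we have $\psi(0)=0$, $\psi'(u)=\log(1+u/\nu)\in[0,\iota]$ and $\psi''(u)=1/(u+\nu)$. The bounds on values and gradients follow directly.

For a direction $z$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\sum_{x\in G}\frac{z(x)^2}{p(x)+\nu}\ge\frac{\big(\sum_{x\in G}|z(x)|\big)^2}{p(G)+|G|\nu}.
\end{equation}
Taking $G=\cX$, for which the denominator is at most $2H$, proves (a). For $|w|\le1$, maximizing over $u'$ gives
\begin{equation}\label{eq:conj}
(u-u')w-\Br_\psi(u',u)\le(u+\nu)(e^{-w}-1+w)\le(u+\nu)w^2 .
\end{equation}
Taking $w=2\eta g(x)$ proves (b).

Now fix $G\in\cG$, so that $|G|\nu\le\tau$. Put $n=\sum_{x\in G}\psi(p(x))$ and $m=p(G)+\tau$, and let primes on $n$, $m$ and $\psi_G$ denote derivatives along a line. By \eqref{eq:cs}, $|n'|\le\iota\sqrt{n''m}$. Therefore
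\begin{equation}\label{eq:hess}
\psi_G''=\frac{n''}m-\frac{2n'm'}{m^2}+\frac{2n(m')^2}{m^3}+\frac{2\iota^2(m')^2}{m^2}\ge\frac{n''}{2m},
\end{equation}
because $2|n'm'|/m^2\le n''/(2m)+2\iota^2(m')^2/m^2$. In particular, $\psi_G$ is convex.

For (c), let $\varphi(p')$ denote the left side. Suppose first that $p'(G)\le p(G)+M$. Then $m\le2M$ on the segment from $p$ to $p'$, so \eqref{eq:hess} gives
\[
\Br_{\psi_G}(p',p)\ge\frac1{4M}\sum_{x\in G}\Br_\psi(p'(x),p(x)).
\]
The claim follows from \eqref{eq:conj} with $w=8Mg(x)/\beta$.

If $p'(G)=p(G)+M$, then $\ell=\sum_{x\in G}|p'(x)-p(x)|\ge M$. By \eqref{eq:cs}, the sum in the last display is at least $\ell^2/(4M)\ge\ell/4$. Hence $\varphi(p')\le\ell(\|g\|_\infty-\beta/(32M))\le0$. The function $\varphi$ is concave and vanishes at $p$. It is therefore nonpositive whenever $p'(G)\ge p(G)+M$, which completes the proof.\qed

\section{Further discussion regarding the lower bounds}\label{sec:lower}

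The bandit lower bound of \citet{clw21} is usually written as $\sqrt{SAD\Ts K}$, where $SA$ counts state-action pairs. Their instance has $\mathcal O(S)$ pairs, so it gives $\sqrt{SD\Ts K}$ and is consistent with Theorem~\ref{thm:bandit}. For completeness, we record the lower bounds in our parametrization. The construction adapts theirs, and we claim no novelty for it.

\begin{proposition}\label{prop:lower}
Let $S\ge5$, $A\ge16$, $2\le D\le\Ts$ and $K\ge SA\Ts$. For every learner there are an oblivious adversary and an instance with at most $S$ states, $A$ actions, diameter $\mathcal O(D)$ and $\max_sT^{\pi^\star}(s)=\mathcal O(\Ts)$, such that
\[
\E R_K=\begin{cases}\Omega\big(\sqrt{D\Ts K}+D\sqrt{SAK}\big)&\text{with full information},\\[2pt]\Omega\big(\sqrt{SD\Ts K}+D\sqrt{SAK}\big)&\text{with bandit feedback}.\end{cases}
\]
\end{proposition}

\begin{proof}
It suffices to treat the two terms separately. For $S\ge2$, $A\ge16$, $D\ge2$ and $K\ge SA$, \citet{rcmk20} show that every learner has expected regret $\Omega(D\sqrt{SAK})$ on some instance with unit costs and optimal values at most $D$. With unit costs the fast policy is optimal, so this gives the second term.

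For the first term, let $n=1$ with full information and $n=\lfloor(S-2)/3\rfloor$ with bandit feedback. From $s_0$ the learner moves to a uniformly random state $z\in[n]$. There, action $1$ leads to the state $(z,1)$ and all other actions lead to $(z,2)$. At $(z,i)$, action $1$ reaches the goal with probability $1/\Ts$ and otherwise stays. All other actions lead to a common exit state, where every action costs $1$ and reaches the goal with probability $1/D$. The diameter is at most $D+3$, and all hitting times are at most $\Ts+D+3$.

Let $p=D/(2\Ts)$ and $\epsilon=\frac18\sqrt{pn/K}\le p/2$, and draw $\vartheta$ uniformly from $\{1,2\}^n$. In each episode, the cost of action $1$ at $(z,i)$ is an independent Bernoulli variable. Its mean is $p-\epsilon$ if $i=\vartheta_z$ and $p$ otherwise. All remaining costs are zero. Costs are revealed only after the episode, and $p\Ts\le D$. The least expected cost from $(z,i)$ is therefore $\Ts$ times its mean. Each choice $i\ne\vartheta_z$ thus costs at least $\epsilon\Ts$ more than the policy that is optimal for the means.

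Flipping $\vartheta_z$ changes the law of one observed cost at $(z,1)$ or $(z,2)$ by a KL divergence of at most $4\epsilon^2/p$. In either setting, at most $2K/n$ such costs are observed in expectation. By the chain rule and Pinsker's inequality, the two laws of the history are within total variation distance $1/4$. In every episode the choice is hence wrong with probability at least $3/8$, on average over $\vartheta$. The expected regret is at least $\frac38K\epsilon\Ts=\Omega(\sqrt{nD\Ts K})$.
\end{proof}

\end{document}
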